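\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tp}{\widetilde{\psi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Subordination of L\'evy trees by the local time\\ at an arbitrary regular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
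We consider a c\`adl\`ag strong Markov process indexed by a L\'evy tree with branching mechanism $\psi$, together with its local time at a regular point. We prove that, after an explicit time change, the local time read along the contour of the tree is the height process of a new branching mechanism $\tp$. Riera and Rosales-Ortiz obtained this result for continuous, recurrent and non-sticky motions satisfying a H\"older-type condition. We remove all of these assumptions, as well as Grey's condition on $\psi$. If $\Phi$ is the Laplace exponent of the inverse local time, we show that $\tp(z)$ lies between $3/4$ and $1$ times $z\Phi(\psi(z)/z)$, and that both constants are optimal. It follows that the local time is continuous on the tree if $\int^\infty \dd z/(z\Phi(\psi(z)/z))$ converges, and is unbounded otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be a strong Markov process with c\`adl\`ag paths in a Polish space $E$, and write $\Pi_y$ for its law started from $y$. If a point $x$ is regular for itself, the visits of $\xi$ to $x$ are measured by a local time $\LL$, and the inverse of $\LL$ is a possibly killed subordinator. Its Laplace exponent is
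\[
\Phi(q)=\mathsf d\,q+\mathcal N(1-e^{-q\zeta}),\qquad q>0,
\]
where $\mathcal N$ is the excursion measure away from $x$, $\zeta$ is the duration of an excursion, and $\mathsf d\,\LL$ is the time spent at $x$. The killing rate is $\mathsf k:=\mathcal N(\zeta=\infty)=\Phi(0)$. Nothing beyond the regularity of $x$ is needed for this description. In this work we show that its counterpart for processes indexed by L\'evy trees holds in the same generality.

We start with an informal account of our objects. By a \emph{branching mechanism} we mean a function
\begin{equation}\label{eq:psi}
\psi(z)=\alpha z+\beta z^2+\int_{(0,\infty)}\pi(\dd r)\,(e^{-zr}-1+zr),\qquad z\ge0,
\end{equation}
with $\alpha,\beta\ge0$, $\int(r\wedge r^2)\pi(\dd r)<\infty$ and $\psi(z)/z\to\infty$ as $z\to\infty$. These are exactly the exponents for which Duquesne and Le Gall \cite{DLG} define a height process $H$. Under its excursion measure $N$, this process is a lower semicontinuous function on an interval $[0,\sigma]$. It is continuous if and only if \emph{Grey's condition} $\int^\infty\dd z/\psi(z)<\infty$ holds.

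For a lower semicontinuous $f:[0,\sigma]\to[0,\infty]$, set $m_f(s,t):=\min_{[s\wedge t,s\vee t]}f$. The tree $\mathcal T_f$ coded by $f$ is the quotient of $\{f<\infty\}$ by the pseudo-distance $f(s)+f(t)-2m_f(s,t)$, and $\mathcal T_H$ is the $\psi$-L\'evy tree. We run $(\xi,\LL)$ along the branches of $\mathcal T_H$, starting from $(y,0)$ at the root and splitting into independent copies at the branching points. We write $\NN_y$ for the resulting measure, and $(\hW_t,\hL_t)$ for the label of the point visited at time $t$. Contracting the parts of $\mathcal T_H$ on which the local time is constant produces the \emph{subordinate tree} $\mathcal T_H^{\LL}:=\mathcal T_{\hL}$ of Le Gall \cite{LG}. It encodes the genealogy of the points with label $x$.

Riera and Rosales-Ortiz \cite[Theorem 5.1]{RRO1} constructed an additive functional $A$ such that $\hL$, time-changed by the inverse of $A$, is the height process of a L\'evy tree. Besides Grey's condition, they assume that:
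\begin{itemize}
\item[(a)] $\xi$ has continuous paths;
\item[(b)] $x$ is instantaneous and recurrent, and $\mathsf d=0$;
\item[(c)] for some $p,q>0$, the $p$-th moment of the maximal displacement of $(\xi,\LL)$ before time $t$ is at most $Ct^q$, uniformly in the starting point, and $q(1-1/\Upsilon)>1$, where $\Upsilon:=\sup\{r:z^{-r}\psi(z)\to\infty\}$.
\end{itemize}
These assumptions make the L\'evy snake continuous and allow them to use a special Markov property. They exclude motions with jumps, sticky or transient points, and every tree with $\Upsilon=1$.

Let us now state our results, in which \emph{$\psi$ is any branching mechanism and $x$ is any regular point}. Let $T:=\inf\{a>0:\xi_a=x\}$. We will see that, for every $\theta\ge0$, the equation
\begin{equation}\label{eq:u}
u_\theta(y)+\Pi_y\Big(\int_0^T\psi(u_\theta(\xi_a))\,\dd a\Big)=\theta\,\Pi_y(T<\infty),\qquad y\in E,
\end{equation}
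has a unique non-negative solution. We set
\begin{equation}\label{eq:tp}
\tp(\theta):=\mathsf k\,\theta+\mathsf d\,\psi(\theta)+\mathcal N\Big(\int_0^\zeta\psi(u_\theta(\xi_a))\,\dd a\Big).
\end{equation}
In Proposition \ref{prop:A} we construct a continuous non-decreasing process $A$ as the occupation density of $\hW$ at $x$. Under the assumptions of \cite{RRO1} it is the functional introduced there, see Remark \ref{rem:same}. We set $A^{-1}_r:=\inf\{t:A_t>r\}\wedge\sigma$ and
\[
H^A_r:=\hL_{A^{-1}_r},\qquad 0\le r\le A_\sigma .
\]

\begin{theo}\label{thm:main}
The function $\tp$ is a branching mechanism, and the following properties hold under $\NN_x$.
\begin{itemize}
\item[\rm(i)] Almost everywhere, $\hL_t=H^A_{A_t}$ for every $t\in[0,\sigma]$, and the support of $\dd A$ is the set of times at which $\hL$ is not locally constant. In particular, $\mathcal T_H^{\LL}$ is isometric to $\mathcal T_{H^A}$.
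\item[\rm(ii)] The process $H^A$ is distributed as the height process of $\tp$ under its excursion measure.
\end{itemize}
\end{theo}

In this generality $\hL$ need not be continuous, even on the Brownian tree, so one has to decide when $\tp$ satisfies Grey's condition. Formula \eqref{eq:tp} involves a nonlinear equation and the whole excursion measure. Nevertheless, the answer depends on the spatial motion only through $\Phi$.

\begin{theo}\label{thm:test}
For every $\theta>0$,
\begin{equation}\label{eq:bounds}
\frac34\,\theta\,\Phi\Big(\frac{\psi(\theta)}\theta\Big)\ \le\ \tp(\theta)\ \le\ \theta\,\Phi\Big(\frac{\psi(\theta)}\theta\Big),
\end{equation}
and neither constant can be improved. If
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\dd z}{z\,\Phi(\psi(z)/z)}<\infty,
\end{equation}
then $\NN_x$-a.e.\ the process $\hL$ is continuous and $\mathcal T_H^{\LL}$ is compact. If \eqref{eq:test} fails, then $\NN_x$-a.e.\ $\hL$ is unbounded on $[0,\sigma]$, and on every subinterval on which it is not constant.
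\end{theo}

Thus \eqref{eq:test} is necessary and sufficient for the subordinate tree to be a compact L\'evy tree. Examples are given in Section \ref{sec:ex}.

The proofs use neither path regularity of the snake nor exit local times. We throw Poissonian marks with intensity $\lambda\,\dd A$ and record the minima of $\hL$ between consecutive marks. These minima are monotone in each endpoint, so they pass to the limit in the approximation of $A$ even if $\hL$ is very irregular. They also determine a lower semicontinuous function. Their law solves a fixed point equation, from which we obtain both the branching structure and \eqref{eq:bounds}.

We conclude with earlier work. Le Gall \cite{LG} treated the Brownian tree, and identified the height process of its subordinate tree by the running maximum of Brownian labels. Subordination of superprocesses by a local time goes back to Bertoin, Le Gall and Le Jan \cite{BLL}. Formulas of the type \eqref{eq:tp} are due to them and to \cite{RRO1}. The excursion theory of \cite{RRO2} builds on \cite{RRO1} and keeps (a) and (b); we do not extend that theory here. Analogues for self-similar Markov trees and for discrete snakes were obtained recently in \cite{BRR} and \cite{AM}. For linear Brownian motion, \eqref{eq:test} reduces to Sheu's compact support condition \cite{Sheu}, see also \cite[Section 4.5]{DLG}. Hesse and Kyprianou \cite{HK} interpreted that condition as a Grey condition. We are not aware of an earlier version of \eqref{eq:bounds} or \eqref{eq:test} for general motions.

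The use of Poissonian marks is taken from \cite[Section 3.2]{DLG} and \cite{RRO1}, and our fixed point equation is in the spirit of the backbone decompositions of \cite{DW,BKM}. We construct $A$ by the classical energy method \cite[Chapter IV]{BG}. Lemma \ref{lem:det} adapts a sampling idea of Aldous \cite{Ald}.

\medskip
\emph{Plan of the paper.} Section \ref{sec:prelim} collects the facts that we need on height processes and defines the snake. The functional $A$ is constructed in Section \ref{sec:A}. In Section \ref{sec:marks} we compute the marginals of the subordinate tree and prove \eqref{eq:bounds}. Section \ref{sec:height} describes the support of $\dd A$ and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The height process}

Set $\psi^*(z):=\psi(z)/z$ and $\psi^*(0):=\alpha$. This function is concave and strictly increasing, and $\psi^*\le\psi'$. For $j\ge2$ and $z>0$, put $c_j(z):=(-1)^j\psi^{(j)}(z)/j!\ge0$. By \eqref{eq:psi},
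\begin{equation}\label{eq:taylor}
\psi(z-w)=\psi(z)-w\psi'(z)+\sum_{j\ge2}c_j(z)w^j,\qquad 0\le w\le z.
\end{equation}
We use the convention $c_j(0):=0$.

Let $X$ be a spectrally positive L\'evy process with Laplace exponent $\psi$, and let $N$ be its excursion measure above the running infimum. We write $\rho$ for the exploration process and $\eta$ for its dual. The following facts are taken from \cite[Chapter 1 and Section 3.1]{DLG}, where Grey's condition is not assumed.

\begin{itemize}
\item[(F1)] $N(1-e^{-\mu\sigma})=\psi^{-1}(\mu)$. The measure $\rho_t$ has mass $X_t$, and $H_t$ is the supremum of its support. The process $H$ is lower semicontinuous, vanishes at $0$ and $\sigma$, is positive in between, and is a.e.\ finite at each fixed time.

\item[(F2)] Fix $t>0$ and work on $\{t<\sigma\}$. Let $(t_i,t_i')$ be the excursion intervals of $(X_s)_{t\le s\le\sigma}$ above its running infimum; they cover Lebesgue-almost all of $[t,\sigma]$. Let $\ell_i:=X_t-X_{t_i}$, and let $H^i$ be the height process of the $i$-th excursion. Given the past at time $t$, the pairs $(\ell_i,H^i)$ form a Poisson measure with intensity $\one_{[0,X_t]}(\ell)\dd\ell\,N(\dd H)$. For $s\in[t_i,t_i']$,
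\[
H_s=h_i+H^i_{s-t_i}\quad\text{and}\quad m_H(t,s)=h_i,
\]
where $h_i:=\mathsf h_t(\ell_i)$ and $\mathsf h_t(\ell):=\inf\{a\ge0:\rho_t((a,\infty))\le\ell\}$. The map $\mathsf h_t$ sends Lebesgue measure on $[0,X_t]$ to $\rho_t$.

\item[(F3)] Let $(Z,\check Z)$ be, under $P^0$, a subordinator with drift $(\beta,\beta)$ whose L\'evy measure is the image of $\pi(\dd r)\one_{[0,r]}(v)\dd v$ under $(r,v)\mapsto(v,r-v)$. The Laplace exponents of $Z$ and $Z+\check Z$ are $\psi^*-\alpha$ and $\psi'-\alpha$. If $J_a,\check J_a$ are the restrictions of $\dd Z,\dd\check Z$ to $[0,a]$, then
\[
N\Big(\int_0^\sigma F(H_t,\rho_t,\eta_t)\,\dd t\Big)=\int_0^\infty\dd a\,e^{-\alpha a}E^0\big[F(a,J_a,\check J_a)\big].
\]
Moreover, $(\eta_{(\sigma-t)-},\rho_{(\sigma-t)-})_t$ has the same law as $(\rho_t,\eta_t)_t$.

\item[(F4)] Under Grey's condition, $H$ is continuous and $v(r):=N(\sup H>r)$ is given by $\int_{v(r)}^\infty\dd z/\psi(z)=r$. Otherwise, $H$ is unbounded on every non-trivial subinterval of $[0,\sigma]$.
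\end{itemize}

Let $\mu>0$ and $\vartheta:=\psi^{-1}(\mu)$. By (F1) and (F2), the conditional expectation of $e^{-\mu(\sigma-t)}$ given the past is $e^{-\vartheta X_t}$. Reversing time and using (F3), we get
\begin{equation}\label{eq:first}
N\Big(\int_0^\sigma e^{-\mu t}F(H_t,\rho_t)\,\dd t\Big)=\int_0^\infty\dd a\,e^{-\alpha a}E^0\big[e^{-\vartheta\check Z_a}F(a,J_a)\big].
\end{equation}

\subsection{Poissonian marginals}

Times $s_1<\dots<s_n$ span a finite ordered subtree of $\mathcal T_H$. Its leaves have heights $H_{s_i}$, and consecutive leaves branch at heights $m_H(s_i,s_{i+1})$. We call \emph{trunk} the edge issued from the root.

\begin{lem}\label{lem:GW}
Let $\mu>0$ and $\vartheta=\psi^{-1}(\mu)$. Throw Poissonian marks with rate $\mu$ on $[0,\sigma]$. Let $\mathbf g$ be the law under $N$ of the tree that they span, on the event that there is at least one mark. Then $\mathbf g$ has mass $\vartheta$, and on each shape with $n$ leaves the edge lengths have the law
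\[
\mu^n\prod_{v}c_{k_v}(\vartheta)\prod_e e^{-\psi'(\vartheta)l_e}\,\dd l_e .
\]
Here $v$ runs over the branching points, $k_v\ge2$ is the number of children of $v$, and $e$ runs over the edges, including the trunk.
\end{lem}

\begin{proof}
Under Grey's condition this is \cite[Theorem 3.2.1]{DLG}. We run the argument of that reference in the remaining case, in which necessarily $\beta=0$.

The mass of $\mathbf g$ is given by (F1). The height and the exploration process at the first mark are described by $\mu$ times \eqref{eq:first}. Given these, (F2) shows that the subtrees spanned by the later marks are grafted to the right of the first branch according to a Poisson measure with intensity $J_a(\dd h)\mathbf g(\dd\mathbf t)$. Subtrees grafted at the same height are ordered by the variables $\ell_i$, hence independently of their values.

Consider the configuration in which the first leaf has height $a$, and exactly $j_1,\dots,j_k\ge1$ subtrees are grafted at heights $h_1>\dots>h_k$. Since $J_a$ is purely atomic, the Mecke formula for the jumps of $(Z,\check Z)$ gives it the weight
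\[
\mu\,\dd a\,e^{-\alpha a}E^0\big[e^{-\vartheta(Z_a+\check Z_a)}\big]\prod_{i=1}^k\dd h_i\Big(\int\pi(\dd r)\,e^{-\vartheta r}\int_0^r\frac{v^{j_i}}{j_i!}\,\dd v\Big)\mathbf g^{\otimes j_i}.
\]
This equals $\mu e^{-\psi'(\vartheta)a}\dd a\prod_i c_{j_i+1}(\vartheta)\,\dd h_i\,\mathbf g^{\otimes j_i}$, and we conclude by induction on $n$.
\end{proof}

We shall only record the heights of the branching points. Let $\WW_n:=[0,\infty]^{n-1}$, so that $\WW_1=\{\varnothing\}$ consists of the empty word, and let $\WW$ be the disjoint union of these compact spaces. For $w\in\WW_n$ and $w'\in\WW_{n'}$, set $w*w':=(w,0,w')\in\WW_{n+n'}$. Let $S_rw$ be the word obtained by adding $r$ to every entry of $w$. We extend $*$ and $S_r$ to measures on $\WW$ by push-forward, and write $|\cdot|$ for the total mass.

If $f$ is lower semicontinuous and $B$ is continuous and non-decreasing on $[0,\sigma]$, with $B_0=0$, define a measure $\mathbf w(f,B)$ on $\WW$ by
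\[
\langle\mathbf w(f,B),F\rangle:=e^{-B_\sigma}\sum_{n\ge1}\int_{s_1<\dots<s_n}F\big(m_f(s_1,s_2),\dots,m_f(s_{n-1},s_n)\big)\,\dd B_{s_1}\cdots\dd B_{s_n}.
\]
This is the law of the word read between Poissonian marks with intensity $\dd B$, on the event that there is a mark. When $B_t=\mu t$ we write $\mathbf w_\mu(f)$.

Splitting the tree of Lemma \ref{lem:GW} at the top of its trunk shows that $\mathbf n:=N(\mathbf w_\mu(H))$ solves
\begin{equation}\label{eq:GW}
\mathbf n=\int_0^\infty\dd r\,e^{-\psi'(\vartheta)r}\,S_r\Big(\mu\,\delta_\varnothing+\sum_{j\ge2}c_j(\vartheta)\,\mathbf n^{*j}\Big),\qquad\vartheta=\psi^{-1}(\mu).
\end{equation}
This equation has only one solution, because it expresses the restriction of $\mathbf n$ to $\WW_n$ in terms of its restrictions to $\WW_1,\dots,\WW_{n-1}$.

Let $\mathcal E$ be the set of lower semicontinuous functions $f:[0,\sigma]\to[0,\infty]$, where $0<\sigma<\infty$ depends on $f$, such that $f(0)=f(\sigma)=0$. We equip it with the $\sigma$-field generated by $\sigma$ and the variables $m_f(\sigma s,\sigma t)$, $0<s\le t<1$. The supremum of $f$ over an open interval is the supremum of its minima over rational subintervals. Hence continuity and local unboundedness are measurable properties.

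\begin{lem}\label{lem:det}
A measure $\mathbf N$ on $\mathcal E$ with $\mathbf N(1\wedge\sigma)<\infty$ is determined by the measures $\mathbf N(\mathbf w_\mu(f))$, $\mu>0$.
\end{lem}

\begin{proof}
Let $(Y_i)_{i\ge1}$ be independent and uniform on $(0,1)$, and independent of $f$. Let $w^n$ be the word read between the points $\sigma Y_1,\dots,\sigma Y_n$, put in increasing order. For $F\ge0$ carried by $\WW_n$, we have
\[
\mathbf N\langle\mathbf w_\mu(f),F\rangle=\frac{\mu^n}{n!}\,\mathbf N\big(\sigma^ne^{-\mu\sigma}F(w^n)\big).
\]
By injectivity of the Laplace transform, the law of $(\sigma,w^n)$ under the finite measure $\sigma e^{-\sigma}\mathbf N$ is determined. The permutation ranking $Y_1,\dots,Y_n$ is uniform and independent of this pair. So the joint law of $\sigma$ and of the infinite array
$\big(\one_{\{Y_i<Y_j\}},m_f(\sigma Y_i,\sigma Y_j)\big)_{i\ne j}$
is determined. The law of large numbers recovers each $Y_j$ from the array. Finally, by lower semicontinuity,
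\[
m_f(\sigma s,\sigma t)=\sup\{m_f(\sigma Y_i,\sigma Y_j):Y_i<s\le t<Y_j\}.\qedhere
\]
\end{proof}

The weights in Lemma \ref{lem:GW} are invariant under mirror symmetry. We thus recover the fact that the law of $H$ under $N$ is invariant under time reversal.

\subsection{The spatial motion and the snake}

We assume that $\xi$ has infinite lifetime, which is no restriction since a cemetery can be added to $E$. As usual, the law of $(\xi,\LL)$ under $\Pi_y$ is supposed to depend measurably on $y$. We recall the standard properties of $\LL$, see \cite[Chapter V]{BG} and \cite[Chapter IV]{Ber}. It is a continuous additive functional with $\LL_0=0$. If $\tau_r:=\inf\{a:\LL_a>r\}$, then $\tau_0=T$, $\xi_{\tau_r}=x$ on $\{\tau_r<\infty\}$, and $\Pi_x(e^{-q\tau_r})=e^{-r\Phi(q)}$. Since $\LL$ is continuous, $\Phi(q)\to\infty$ as $q\to\infty$.

For $q>0$, set
\[
U^qg(y):=\Pi_y\Big(\int_0^\infty e^{-qa}g(\xi_a)\,\dd a\Big),\qquad
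\varphi_q(y):=\Pi_y\Big(\int_0^\infty e^{-qa}\,\dd\LL_a\Big)=\frac{\Pi_y(e^{-qT})}{\Phi(q)}.
\]
The Markov property gives $\varphi_{q'}=\varphi_q+(q-q')U^{q'}\varphi_q$. The compensation formula of excursion theory gives, for bounded measurable $g$,
\begin{equation}\label{eq:comp}
\Phi(q)\,U^qg(x)=\mathsf d\,g(x)+\mathcal N\Big(\int_0^\zeta e^{-qa}g(\xi_a)\,\dd a\Big).
\end{equation}

\noindent\textbf{The snake.} Fix $y\in E$, condition on $X$, and enumerate the rationals of $(0,\sigma)$ as $(s_j)$. We define paths $(W_{s_j},\Lambda_{s_j})$ on $[0,H_{s_j}]$ by induction. The first one is a copy of $(\xi,\LL)$ under $\Pi_y$. The $j$-th one follows the $i$-th one up to height $m_H(s_i,s_j)$, where $i<j$ maximises this height, and then continues as an independent copy of the Markov process $(\xi,\LL)$.

For any $t$ and any $a<H_t$, lower semicontinuity provides $j$ with $m_H(s_j,t)>a$. We then set $(W_t,\Lambda_t)(a):=(W_{s_j},\Lambda_{s_j})(a)$, which does not depend on the choice of $j$. For finitely many given times, the Markov property shows that these paths form the process $(\xi,\LL)$ indexed by the spanned finite tree, with its leaves removed. We write $\NN_y$ for the law of $(X,W,\Lambda)$ when $X$ has law $N$. Set
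\[
\hL_t:=\sup_{a<H_t}\Lambda_t(a)\in[0,\infty],\qquad\hW_t:=\lim_{a\uparrow H_t}W_t(a),
\]
with $\sup\emptyset=0$. If the limit does not exist, we let $g(\hW_t):=0$ for every function $g$. When the snake has a continuous version, these are the usual definitions.

If $a<H_t$, then $\hL_s\ge\Lambda_t(a)$ for all $s$ close to $t$. So $\hL$ is lower semicontinuous. Moreover, if $r_0$ minimises $H$ on $[s,t]$, then
\begin{equation}\label{eq:min}
m_{\hL}(s,t)=\hL_{r_0}=\sup_{a<m_H(s,t)}\Lambda_r(a)\qquad\text{for every }r\in[s,t].
\end{equation}
In words, $m_{\hL}(s,t)$ is the local time at the last common ancestor of $s$ and $t$. The law of $(H,W,\Lambda)$ inherits from $H$ the invariance under time reversal.

Given $X$, the path $W_t$ is a copy of $\xi$ on $[0,H_t)$, and $\xi_{a-}=\xi_a$ for all but countably many $a$. Hence \eqref{eq:first} gives, for bounded measurable $g$,
\begin{equation}\label{eq:mom}
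\NN_y\Big(\int_0^\sigma e^{-\mu t}g(\hW_t)\,\dd t\Big)=U^{p_\mu}g(y),\qquad p_\mu:=\psi^*(\psi^{-1}(\mu))=\frac{\mu}{\psi^{-1}(\mu)}.
\end{equation}
Note that $p_\mu\to\infty$ as $\mu\to\infty$.

Let $\mathcal F_t$ be the completed $\sigma$-field generated by $(X_s,W_s,\Lambda_s)_{s\le t}$. In the notation of (F2), let $\omega^i$ be the subtrajectory on $[t_i,t_i']$. It consists of the $i$-th excursion and of the labels above height $h_i$, with local times shifted so as to start from $0$. By (F3), for Lebesgue-a.e.\ $t$ we have $\rho_t(\{H_t\})=0$ a.e., and then $h_i<H_t$ for all $i$. The corresponding subtrees meet each other, and the part of the tree explored before time $t$, only along the ancestral line of $t$. So (F2) yields the following version of \cite[Lemma 4.2.4]{DLG}.
\begin{itemize}
\item[(M)] For a.e.\ $t>0$, on $\{t<\sigma\}$ and given $\mathcal F_t$, the pairs $(\ell_i,\omega^i)$ form a Poisson measure with intensity $\one_{[0,X_t]}(\ell)\,\dd\ell\;\NN_{W_t(\mathsf h_t(\ell))}(\dd\omega)$.
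\end{itemize}

\section{Construction of the additive functional}\label{sec:A}

We write $\|\cdot\|$ for the supremum norm on $E$. A sequence $(g_k)$ of bounded non-negative measurable functions is called \emph{admissible} if $\|U^qg_k-\varphi_q\|\to0$ for some $q>0$. This then holds for every $q'>0$, because
\[
U^{q'}g_k-\varphi_{q'}=\big(\mathrm{Id}+(q-q')U^{q'}\big)(U^qg_k-\varphi_q).
\]
The sequence $g_k=k\varphi_k$ is always admissible. Indeed, $U^qg_k-\varphi_q=qU^q\varphi_k-\varphi_k$ has norm at most $1/\Phi(k)$. For linear Brownian motion and $x=0$, one can also take $g_k=\frac k2\one_{[-1/k,1/k]}$.

\begin{prop}\label{prop:A}
There is a continuous non-decreasing adapted process $A$ with the following property. For every $y\in E$, $\eps>0$ and every admissible sequence, the processes
\[
A^k_t:=\int_0^tg_k(\hW_s)\,\dd s
\]
converge to $A$ uniformly on $[0,\sigma]$, in $\NN_y$-measure on $\{\sigma>\eps\}$.
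\end{prop}

\begin{proof}
Write $p:=p_1=1/\psi^{-1}(1)$. For bounded measurable $g$, of arbitrary sign, set $D_t:=\int_0^{t\wedge\sigma}e^{-s}g(\hW_s)\dd s$. In (M), the excursion at level $\ell$ starts after a delay equal to the total duration of the excursions at lower levels. The Laplace transform at $1$ of this delay is $e^{-\ell/p}$. The Mecke formula and \eqref{eq:mom} therefore give, for a.e.\ $t$,
\begin{equation}\label{eq:pot}
\NN_y(D_\infty-D_t\mid\mathcal F_t)=e^{-t}\int_0^{X_t}\dd\ell\,e^{-\ell/p}\,U^pg\big(W_t(\mathsf h_t(\ell))\big).
\end{equation}
The right-hand side is at most $p\|U^pg\|$ in absolute value. Since $D_\infty^2=2\int(D_\infty-D_t)\dd D_t$, we get
\[
\NN_y(D_\infty^2)\le2p\,\|U^pg\|\,\big\|U^p|g|\big\|.
\]
Fubini's theorem applies here because the same computation for $|g|$ gives a finite result.

By \eqref{eq:pot}, $D_t$ differs from the martingale $\NN_y(D_\infty\mid\mathcal F_t)$ by at most $p\|U^pg\|$. We apply Doob's inequality on $\{\sigma>\eps\}$, along a countable dense set of times $t\ge\eps$ for which \eqref{eq:pot} holds. Letting $\eps\downarrow0$, we obtain
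\begin{equation}\label{eq:doob}
\NN_y\Big(\big(\sup_t|D_t|-p\|U^pg\|\big)_+^2\Big)\le8p\,\|U^pg\|\,\big\|U^p|g|\big\|.
\end{equation}
Take $g=g_k-g_l$. Then $\|U^pg\|\to0$ as $k,l\to\infty$, while $\|U^p|g|\|$ stays bounded. An integration by parts gives $\sup_t|A^k_t-A^l_t|\le2e^\sigma\sup_t|D_t|$. So $(A^k)$ is a Cauchy sequence for the stated convergence. Interlacing two admissible sequences shows that the limit does not depend on the sequence.
\end{proof}

From now on we fix an admissible sequence with $\|U^pg_k-\varphi_p\|\le4^{-k}$. By \eqref{eq:doob}, $A^k\to A$ uniformly, $\NN_y$-a.e.\ for every $y$. We may thus take $A_t:=\liminf_kA^k_t$, which is the same functional for all $y$. In particular, the increment of $A$ over $[t_i,t_i']$ in (M) is $A_\sigma(\omega^i)$. Also, $(H,W,\Lambda,\dd A)$ is invariant in law under time reversal.

\begin{remark}\label{rem:same}
Under the assumptions of \cite{RRO1}, let $A'$ be the functional constructed there. It is continuous, adapted, and additive over the subtrajectories $\omega^i$. The many-to-one formula of \cite[Section 4.2]{RRO1} and the time reversal used for \eqref{eq:first} give $\NN_y(\int e^{-t}\dd A'_t)=\varphi_p(y)$. So \eqref{eq:pot}, with $\varphi_p$ in place of $U^pg$, holds for $\int_0^te^{-s}\dd A'_s$. It also holds for $\int_0^te^{-s}\dd A_s$, by passing to the limit. The difference of these two processes is a continuous martingale with finite variation. Therefore $A=A'$.
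\end{remark}

Fix $\lambda>0$ and set
\[
\m(y):=\NN_y\big(\mathbf w(\hL,\lambda A)\big),\qquad u^\lambda(y):=|\m(y)|=\NN_y(1-e^{-\lambda A_\sigma}).
\]
Let $\m_k(y)$ be defined in the same way, with $A^k$ in place of $A$.

\begin{lem}\label{lem:conv}
We have $\sup_{k,y}|\m_k(y)|<\infty$. For every $y$, $|\m_k(y)|\to|\m(y)|$, and $\m_k(y)\to\m(y)$ weakly on each $\WW_n$.
\end{lem}

\begin{proof}
For a rational $r$ and $s<r<t$, we have $m_{\hL}(s,t)=m_{\hL}(s,r)\wedge m_{\hL}(r,t)$. Each term on the right is a monotone function of one variable. Hence there is a random countable set $C$ such that $m_{\hL}$ is continuous at $(s,t)$ whenever $s<t$ and $s,t\notin C$. The measure $\dd A$ has no atoms, so it does not charge $C$, and its powers do not charge the diagonals. Since $\dd A^k\to\dd A$ weakly, it follows that
\[
\langle\mathbf w(\hL,\lambda A^k),F\rangle\longrightarrow\langle\mathbf w(\hL,\lambda A),F\rangle\qquad\NN_y\text{-a.e.}
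\]
for every continuous function $F$ on $\WW_n$, and also for $F=1$ on $\WW$.

The left-hand side is bounded by $(1\wedge\lambda A^k_\sigma)\sup|F|$. On $\{\sigma>\delta\}$, which has finite measure, we use dominated convergence. On the complement, \eqref{eq:mom} gives
\[
\NN_y(A^k_\sigma;\,\sigma\le\delta)\le e\,\|U^{p_{1/\delta}}g_k\|\xrightarrow[k\to\infty]{}e/\Phi(p_{1/\delta}).
\]
By Fatou's lemma this limit also bounds $\NN_y(A_\sigma;\sigma\le\delta)$, and it tends to $0$ with $\delta$. Taking $\delta=1$ gives the uniform bound.
\end{proof}

\section{Marginals of the subordinate tree}\label{sec:marks}

\subsection{A fixed point equation}

A \emph{kernel} is a measurable family $(\f(y))_{y\in E}$ of measures on $\WW$, possibly signed, with bounded total variation. For $q>0$, set
\[
R^q\f(y):=\Pi_y\Big(\int_0^\infty e^{-qa}S_{\LL_a}\f(\xi_a)\,\dd a\Big).
\]
Since $\LL$ is additive, these operators satisfy the resolvent identity $R^q=R^b+(b-q)R^qR^b$. Note that $R^q(g\delta_\varnothing)=(U^qg)\,\delta_\varnothing$. For a finite positive measure $\mathbf n$ on $\WW$, put
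\[
\Gamma(\mathbf n):=\sum_{j\ge2}c_j(|\mathbf n|)\,\mathbf n^{*j}.
\]
By \eqref{eq:taylor}, its mass is $z\psi'(z)-\psi(z)$, where $z=|\mathbf n|$.

\begin{prop}\label{prop:eq}
Write $u=u^\lambda$. For every $q>0$,
\begin{align}
\m&=\lambda\varphi_q\,\delta_\varnothing+R^q\big[(q-\psi'(u))\,\m+\Gamma(\m)\big],\label{eq:m}\\
u&=\lambda\varphi_q+U^q\big[qu-\psi(u)\big].\label{eq:mass}
\end{align}
\end{prop}

\begin{proof}
Fix $k$ and write $g:=\lambda g_k$, $u_k:=|\m_k|$. Choose $\mu>\|g\|$, and set $\vartheta:=\psi^{-1}(\mu)$ and $b:=\psi'(\vartheta)$. Throw marks with rate $\mu$, and retain a mark at time $t$ with probability $g(\hW_t)/\mu$. The retained marks have intensity $\lambda\,\dd A^k$.

We apply Lemma \ref{lem:GW} and decompose at the top of the trunk, whose length $a$ has weight $e^{-ba}\dd a$. If the trunk ends in a leaf, the contribution to $\m_k$ is $(U^bg)\,\delta_\varnothing$. Otherwise it ends in a vertex with $i\ge2$ children, which has weight $c_i(\vartheta)$. Given $(\xi_a,\LL_a)$, the $i$ labelled subtrees are independent. Each of them either contains no retained mark, which has weight $\vartheta-u_k(\xi_a)$, or produces a word according to $\m_k(\xi_a)$. By \eqref{eq:min}, the word of the whole tree is the $*$-product of the words produced, shifted by $\LL_a$. Thus
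\[
\m_k=R^b\Big[g\,\delta_\varnothing+\sum_{i\ge2}c_i(\vartheta)\sum_{j=1}^i\binom ij(\vartheta-u_k)^{i-j}\,\m_k^{*j}\Big].
\]
Where $u_k>0$, differentiating \eqref{eq:taylor} shows that the coefficient of $\m_k$ is $b-\psi'(u_k)$, and that the coefficient of $\m_k^{*j}$ is $c_j(u_k)$ for $j\ge2$. Where $u_k=0$, all these terms vanish. So $\m_k=R^b[\f+b\m_k]$, with $\f:=g\delta_\varnothing-\psi'(u_k)\m_k+\Gamma(\m_k)$. The resolvent identity turns this into $\m_k=R^q[\f+q\m_k]$, that is,
\[
\m_k=\lambda(U^qg_k)\,\delta_\varnothing+R^q\big[(q-\psi'(u_k))\m_k+\Gamma(\m_k)\big].
\]

We now let $k\to\infty$. By Lemma \ref{lem:conv}, $\Gamma(\m_k(y))\to\Gamma(\m(y))$ weakly on each $\WW_n$. If $u(y)>0$, this holds because only the terms $j\le n$ contribute and $c_j$ is continuous on $(0,\infty)$. If $u(y)=0$, it holds because the total masses tend to $0$. All masses are uniformly bounded and the shifts are continuous. So dominated convergence gives \eqref{eq:m} on each $\WW_n$. Taking total masses gives \eqref{eq:mass}.
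\end{proof}

The linear term can be absorbed by a Feynman--Kac formula. Some care is needed, since the killing rate may vanish.

\begin{lem}\label{lem:FK}
Let $V\ge0$ be bounded and measurable, and let $q>\|V\|$. Let $\mathbf n,\f$ be positive kernels such that
\[
\mathbf n=\lambda\varphi_q\delta_\varnothing+R^q[(q-V)\mathbf n+\f].
\]
Assume that, for every $\eps>0$, $V$ is bounded away from $0$ on $\{|\mathbf n|>\eps\}$. Then
\[
\mathbf n(y)=\Pi_y\Big(\int_0^\infty e^{-\int_0^aV(\xi_s)\dd s}\,S_{\LL_a}\big(\lambda\delta_\varnothing\,\dd\LL_a+\f(\xi_a)\,\dd a\big)\Big).
\]
\end{lem}

\begin{proof}
We iterate the equation. By the Markov property, the term of order $i$ is the right-hand side of the conclusion, with the exponential replaced by
\[
\frac{e^{-qa}}{i!}\Big(\int_0^a(q-V(\xi_s))\,\dd s\Big)^i.
\]
These terms sum to the claimed expression.

The remainder after $i$ steps has mass $K^i|\mathbf n|$, where $Kg:=U^q[(q-V)g]$. Since $K1=1-U^qV$, we have $K^i1\le1$ and $\sum_iK^iU^qV\le1$. Since $KV\le qU^qV$, it follows that $K^iV\to0$ pointwise. By assumption $|\mathbf n|\le\eps+C_\eps V$ for some constant $C_\eps$. Hence $\limsup_iK^i|\mathbf n|\le\eps$ for every $\eps>0$.
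\end{proof}

We apply the lemma to \eqref{eq:m} with $V=\psi'(u)$. We also apply it to \eqref{eq:mass}, with $\mathbf n=u\,\delta_\varnothing$, $\f=0$ and $V=\psi^*(u)$. In both cases $V\ge\psi^*(\eps)>0$ on $\{u>\eps\}$. This gives
\begin{align}
\m(y)&=\Pi_y\Big(\int_0^\infty e^{-\int_0^a\psi'(u(\xi_s))\dd s}\,S_{\LL_a}\big(\lambda\delta_\varnothing\,\dd\LL_a+\Gamma(\m(\xi_a))\,\dd a\big)\Big),\label{eq:FKm}\\
u(y)&=\lambda\,\Pi_y\Big(\int_0^\infty e^{-\int_0^a\psi^*(u(\xi_s))\dd s}\,\dd\LL_a\Big).\label{eq:FKu}
\end{align}

\subsection{The exponent of the subordinate tree}

Set $\theta(\lambda):=u^\lambda(x)=\NN_x(1-e^{-\lambda A_\sigma})$. By \eqref{eq:FKu}, $\theta(\lambda)>0$ for $\lambda>0$. Since $A_\sigma<\infty$, the function $\theta(\cdot)$ is continuous and strictly increasing, with $\theta(0)=0$.

\begin{prop}\label{prop:exp}
The map $\lambda\mapsto\theta(\lambda)$ is a bijection of $\mathbb R_+$. For $\theta=\theta(\lambda)$, the function $u^\lambda$ is the unique non-negative solution of \eqref{eq:u}, and $\tp(\theta)=\lambda$. Moreover, \eqref{eq:bounds} holds.
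\end{prop}

\begin{proof}
The case $\lambda=0$ is trivial, so fix $\lambda>0$ and write $u=u^\lambda$, $\theta=\theta(\lambda)$. The strong Markov property at $T$ in \eqref{eq:FKu} gives
\begin{equation}\label{eq:uT}
u(y)=\theta\,\Pi_y\Big(e^{-\int_0^T\psi^*(u(\xi_s))\dd s};\,T<\infty\Big)\le\theta\,\Pi_y(T<\infty).
\end{equation}

\emph{The bounds.} At the point $x$, equation \eqref{eq:mass} reads
\begin{equation}\label{eq:key}
\theta-\frac{\lambda}{\Phi(q)}=U^q\big[qu-\psi(u)\big](x),\qquad q>0.
\end{equation}
We choose $q=\psi^*(\theta)$. For $0\le z\le\theta$, the monotonicity and concavity of $\psi^*$ give $qz/\theta\le\psi^*(z)\le q$. Therefore
\[
0\le qz-\psi(z)\le qz\,(1-z/\theta)\le q\theta/4 .
\]
Since $0\le u\le\theta$ and $U^q1=1/q$, the right-hand side of \eqref{eq:key} lies in $[0,\theta/4]$. In other words,
\[
\tfrac34\,\theta\,\Phi(\psi^*(\theta))\le\lambda\le\theta\,\Phi(\psi^*(\theta)).
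\]
The upper bound forces $\theta(\lambda)\to\infty$ as $\lambda\to\infty$, so $\theta(\cdot)$ is a bijection. The display is \eqref{eq:bounds} once we know that $\lambda=\tp(\theta)$.

\emph{Equation \eqref{eq:u}.} Write $V_a:=\psi^*(u(\xi_a))$. By \eqref{eq:uT} and the Markov property,
\[
\Pi_y\Big(\int_0^T\psi(u(\xi_a))\dd a\Big)=\theta\,\Pi_y\Big(\int_0^TV_a\,e^{-\int_a^TV_s\dd s}\dd a;\,T<\infty\Big)=\theta\,\Pi_y(T<\infty)-u(y).
\]
Now let $u'$ be another non-negative solution, and set $f:=u-u'$. Both solutions are bounded by $\theta$, so $\psi(u)-\psi(u')=Qf$ for a bounded function $Q\ge0$. Writing $Q_a,f_a$ for the values at $\xi_a$, we have $f(y)=-\Pi_y(\int_0^TQ_af_a\dd a)$, and this integral converges absolutely. The Markov property and then Fubini's theorem give
\[
0=\Pi_y\Big(\int_0^TQ_a\,e^{-\int_0^aQ_s\dd s}\Big(f_a+\int_a^TQ_sf_s\,\dd s\Big)\dd a\Big)=\Pi_y\Big(\int_0^TQ_af_a\,\dd a\Big)=-f(y).
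\]

\emph{The identity $\tp(\theta)=\lambda$.} We multiply \eqref{eq:key} by $\Phi(q)$ and use \eqref{eq:comp}:
\[
\lambda=\theta\,(\Phi(q)-\mathsf d\,q)+\mathsf d\,\psi(\theta)+\mathcal N\Big(\int_0^\zeta e^{-qa}\psi(u(\xi_a))\dd a\Big)-\mathcal N\Big(\int_0^\zeta qe^{-qa}u(\xi_a)\dd a\Big).
\]
By \eqref{eq:uT} and the Markov property under $\mathcal N$, the last term is at most $\theta\,\mathcal N(1-e^{-q\zeta};\zeta<\infty)$, which tends to $0$ with $q$. Letting $q\downarrow0$ gives $\lambda=\tp(\theta)$.
\end{proof}

\subsection{The branching structure}

\begin{prop}\label{prop:branch}
The function $\tp$ is a branching mechanism. For every $\lambda>0$, the measure $\m(x)$ solves \eqref{eq:GW} with $(\psi,\mu)$ replaced by $(\tp,\lambda)$.
\end{prop}

\begin{proof}
Write $u=u^\lambda$, $\theta=\theta(\lambda)$, $\mathbf n:=\m(x)$ and $M_a:=\exp(-\int_0^a\psi'(u(\xi_s))\dd s)$.

\emph{Step 1: decomposition at the first visits to $x$.} Since $\LL$ vanishes on $[0,T]$, the strong Markov property at $T$ in \eqref{eq:FKm} gives
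\begin{equation}\label{eq:mT}
\m(y)=\mathsf a_1(y)\,\mathbf n+\Pi_y\Big(\int_0^TM_a\,\Gamma(\m(\xi_a))\,\dd a\Big),\qquad\mathsf a_1(y):=\Pi_y(M_T;T<\infty).
\end{equation}
For $j\ge2$, define non-negative functions recursively by
\[
\mathsf b_j:=\sum_{i=2}^jc_i(u)\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}\mathsf a_{j_1}\cdots\mathsf a_{j_i},\qquad
\mathsf a_j(y):=\Pi_y\Big(\int_0^TM_a\,\mathsf b_j(\xi_a)\,\dd a\Big).
\]
We claim that
\begin{equation}\label{eq:series}
\m(y)=\sum_{j\ge1}\mathsf a_j(y)\,\mathbf n^{*j},\qquad\Gamma(\m(y))=\sum_{j\ge2}\mathsf b_j(y)\,\mathbf n^{*j}.
\end{equation}
Both identities hold on $\WW_1$. If the first one holds on $\WW_1,\dots,\WW_{n-1}$ for all $y$, then the second one holds on $\WW_n$, by associativity of $*$. Equation \eqref{eq:mT} then gives the first one on $\WW_n$. This proves the claim.

\emph{Step 2: passing to the local time scale.} By the strong Markov property, the function $r\mapsto\Pi_x(M_{\tau_r};\tau_r<\infty)$ is multiplicative. It is right-continuous and equals $1$ at $0$, so it is $e^{-\tilde br}$ for some $\tilde b\ge0$. The change of variables $a=\tau_r$ gives
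\[
\lambda\int_0^\infty e^{-\tilde br}\dd r=\lambda\,\Pi_x\Big(\int_0^\infty M_a\,\dd\LL_a\Big)\le\theta,
\]
by \eqref{eq:FKm}. In particular $\tilde b>0$.

For $j\ge2$, consider the measure $\nu_j(B):=\Pi_x(\int_0^\infty M_a\one_B(\LL_a)\mathsf b_j(\xi_a)\dd a)$ on $\mathbb R_+$. It is finite by \eqref{eq:FKm} and \eqref{eq:series}. Since $\{a:\LL_a>r\}=(\tau_r,\infty)$, the strong Markov property at $\tau_r$ gives $\nu_j((r,\infty))=e^{-\tilde br}\nu_j(\mathbb R_+)$ for every $r\ge0$. Hence $\nu_j(\dd r)=\tilde c_je^{-\tilde br}\dd r$ for some $\tilde c_j\ge0$. Inserting \eqref{eq:series} in \eqref{eq:FKm} with $y=x$, we obtain
\begin{equation}\label{eq:GWt}
\mathbf n=\int_0^\infty\dd r\,e^{-\tilde br}\,S_r\Big(\lambda\delta_\varnothing+\sum_{j\ge2}\tilde c_j\,\mathbf n^{*j}\Big).
\end{equation}

\emph{Step 3: identification of the coefficients.} For $s\in[0,1]$, set
\[
G(s):=\sum_{n\ge1}s^n\mathbf n(\WW_n)=\NN_x\big(e^{-\lambda(1-s)A_\sigma}-e^{-\lambda A_\sigma}\big)=\theta(\lambda)-\theta(\lambda(1-s)).
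\]
By \eqref{eq:GWt}, $\tilde b\,G(s)=\lambda s+\sum_j\tilde c_jG(s)^j$. By Proposition \ref{prop:exp}, $\tp(\theta-G(s))=\lambda(1-s)$. As $G$ maps $[0,1]$ onto $[0,\theta]$, we deduce that
\[
\tp(\theta-w)=\lambda-\tilde b\,w+\sum_{j\ge2}\tilde c_j\,w^j,\qquad0\le w\le\theta.
\]
This holds for every $\theta>0$, with coefficients depending on $\theta$. So $\tp$ is smooth on $(0,\infty)$, with $\tilde b=\tp'(\theta)$ and $\tilde c_j=(-1)^j\tp^{(j)}(\theta)/j!$. Thus \eqref{eq:GWt} is the announced equation.

Since $\tilde b$ and the $\tilde c_j$ are non-negative, $\tp'$ is a Bernstein function. Together with $\tp(0+)=0$, this means that $\tp$ has the form \eqref{eq:psi}. Finally, $\tp(\theta)/\theta\to\infty$ by the lower bound in \eqref{eq:bounds}.
\end{proof}

\section{The height process of the subordinate tree}\label{sec:height}

\subsection{The support of \texorpdfstring{$\dd A$}{dA}}

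It remains to show that the time change by $A$ loses no part of the path of $\hL$.

\begin{prop}\label{prop:supp}
For every $y\in E$, $\NN_y$-a.e., the process $\hL$ is constant on every interval on which $A$ is constant.
\end{prop}

\begin{proof}
Let $u^\infty(z):=\NN_z(A_\sigma>0)\in[0,\infty]$ for $z\in E$. This is the increasing limit of $u^\lambda(z)$ as $\lambda\to\infty$. Set $V:=\psi^*(u^\infty)$, with $\psi^*(\infty)=\infty$. By \eqref{eq:FKu} and \eqref{eq:bounds},
\[
\Pi_x\Big(\int_0^\infty e^{-\int_0^aV(\xi_s)\dd s}\,\dd\LL_a\Big)\le\frac{\theta(\lambda)}{\lambda}\le\frac{4}{3\,\Phi(\psi^*(\theta(\lambda)))}\xrightarrow[\lambda\to\infty]{}0 .
\]
Under $\Pi_x$ we have $\LL_a>0$ for all $a>0$. So $\int_0^aV(\xi_s)\dd s=\infty$ for all $a>0$, $\Pi_x$-a.s. We apply the strong Markov property at the first visit to $x$ after a rational time $b$. This shows that, $\Pi_y$-a.s.,
\[
\int_b^{b'}V(\xi_s)\,\dd s=\infty\qquad\text{for all rationals $b<b'$ with }\LL_b<\LL_{b'}.
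\]
For a fixed path $\xi$ with this property and such a pair $b<b'$, the exponential formula gives
\[
E^0\Big[\exp\Big(-\int_{(b,b')}u^\infty(\xi_h)\,\dd Z_h\Big)\Big]=\exp\Big(-\int_b^{b'}(V(\xi_h)-\alpha)\,\dd h\Big)=0.
\]

By (F3), it follows that for $\NN_y\otimes\dd r$-a.e.\ $(\omega,r)$,
\[
\int_{(b,b')}\rho_r(\dd h)\,u^\infty(W_r(h))=\infty\qquad\text{for all rationals $b<b'<H_r$ with }\Lambda_r(b)<\Lambda_r(b').
\]
By (M) at time $r$, there is then a subtrajectory $\omega^i$ with $h_i\in(b,b')$ and $A_\sigma(\omega^i)>0$. It is completed before $H$ returns to $[0,b]$. Say that $r$ is \emph{right-good} if, for all such $b<b'$, the process $A$ is not constant between $r$ and $\inf\{s>r:H_s\le b\}$. We have proved that $\NN_y$-a.e., almost every $r$ is right-good. By time reversal, almost every $r$ is also left-good, in the symmetric sense.

Now suppose that $\hL$ is not constant on $[s,t]$, and let $r_0$ minimise $H$ on $[s,t]$. By \eqref{eq:min} and lower semicontinuity, the set $\{r\in[s,t]:\hL_r>\hL_{r_0}\}$ is non-empty and relatively open. So it contains a time $r$ which is both left-good and right-good. By \eqref{eq:min} again, $H_r>H_{r_0}$ and $\Lambda_r(H_{r_0})=\hL_{r_0}<\hL_r$. As $\Lambda_r$ is continuous, we can find rationals $H_{r_0}<b<b'<H_r$ with $\Lambda_r(b)<\Lambda_r(b')$. Hence $A$ is not constant between $r$ and $r_0$.
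\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know from Proposition \ref{prop:branch} that $\tp$ is a branching mechanism. By Proposition \ref{prop:supp} and the continuity of $A$, we have $\hL=H^A\circ A$. Consequently,
\begin{equation}\label{eq:iso}
m_{\hL}(s,t)=m_{H^A}(A_s,A_t),\qquad s,t\in[0,\sigma],
\end{equation}
and $A$ induces an isometry from $\mathcal T_{\hL}$ onto $\mathcal T_{H^A}$.

Let us check that $H^A\in\mathcal E$. Under $\NN_x$, we have $\hL_0=\hL_\sigma=0$ and $\hL_t>0$ at rational times of $(0,\sigma)$. So $A_\sigma>0$, and $H^A$ vanishes at $0$ and $A_\sigma$. For every $c$, the set $\{H^A\le c\}$ is the image under $A$ of the compact set $\{\hL\le c\}$. Hence $H^A$ is lower semicontinuous.

The map $A$ sends $\dd A$ to Lebesgue measure on $[0,A_\sigma]$. By \eqref{eq:iso}, this gives $\mathbf w_\lambda(H^A)=\mathbf w(\hL,\lambda A)$, so that $\NN_x(\mathbf w_\lambda(H^A))=\m(x)$. Let $\widetilde H$ be the height process of $\tp$, and $\widetilde N$ its excursion measure. By Proposition \ref{prop:branch} and uniqueness in \eqref{eq:GW},
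\[
\NN_x\big(\mathbf w_\lambda(H^A)\big)=\widetilde N\big(\mathbf w_\lambda(\widetilde H)\big)\qquad\text{for every }\lambda>0.
\]
Lemma \ref{lem:det} now gives (ii).

Finally, $\widetilde H$ has no interval of constancy. Otherwise two marks would fall in such an interval with positive measure, and would create an edge of length $0$, contradicting Lemma \ref{lem:GW}. By (ii), $H^A$ has no interval of constancy either. So $\hL=H^A\circ A$ and $A$ have the same intervals of constancy, which completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The bounds \eqref{eq:bounds} were proved in Proposition \ref{prop:exp}. They show that \eqref{eq:test} is equivalent to Grey's condition for $\tp$. If it holds, $H^A$ is continuous by (F4) and Theorem \ref{thm:main}. Then $\hL=H^A\circ A$ is continuous and codes a compact tree. If it fails, $H^A$ is unbounded on every non-trivial interval. Then $\hL$ is unbounded on every interval on which $A$ is not constant, and this includes $[0,\sigma]$.

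The upper bound in \eqref{eq:bounds} is attained for $E=\{x\}$ and $\LL_a=a$, where $\Phi(q)=q$ and $\tp=\psi$. For the lower bound, take $\psi(z)=z^2$ and $E=\{x,y\}$. Let $\xi$ jump from $x$ to $y$ at rate $c$, and from $y$ to $x$ at rate $1/2$. Let $\LL$ be the time spent at $x$. Then $\Phi(1)=1+2c/3$. Equation \eqref{eq:u} reads $u_1(y)+2u_1(y)^2=1$, so $u_1(y)=1/2$. By \eqref{eq:tp}, $\tp(1)=1+c/2$. The ratio $\tp(1)/\Phi(1)$ tends to $3/4$ as $c\to\infty$.
\end{proof}

\subsection{Consequences and examples}\label{sec:ex}

\begin{cor}
The linear and quadratic coefficients of $\tp$ are $\widetilde\alpha=\Phi(\alpha)$ and $\widetilde\beta=\mathsf d\,\beta$. Under \eqref{eq:test}, the function $\widetilde v(r):=\NN_x(\sup\hL>r)$ satisfies
\[
\frac{3r}4\le\int_{\widetilde v(r)}^\infty\frac{\dd z}{z\,\Phi(\psi(z)/z)}\le r,\qquad r>0.
\]
\end{cor}

\begin{proof}
We have $\widetilde\beta=\lim_{\theta\to\infty}\tp(\theta)/\theta^2$. This limit is at least $\mathsf d\beta$ by \eqref{eq:tp}. It is at most $\mathsf d\beta$ by \eqref{eq:bounds}, since $\Phi(q)/q\to\mathsf d$ and $\psi^*(\theta)/\theta\to\beta$.

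Next, $\widetilde\alpha=\lim_{\theta\to0}\tp(\theta)/\theta$ is at most $\Phi(\alpha)$ by \eqref{eq:bounds}. For the reverse inequality, we use \eqref{eq:key} with $q=\alpha$ if $\alpha>0$, and \eqref{eq:tp} if $\alpha=0$. The last claim follows from (F4), Theorem \ref{thm:main} and \eqref{eq:bounds}.
\end{proof}

In particular, the exponent of the subordinate tree has a Brownian part exactly when $\psi$ has one and $\xi$ spends positive time at $x$. This cannot happen in the setting of \cite{RRO1}. We close with three further situations which lie outside that setting.

\medskip\noindent\textbf{Brownian motion on an arbitrary tree.} Here $\Phi(q)=\sqrt{2q}$, and $z\psi(z)/3\le\int_0^z\psi\le z\psi(z)/2$. So \eqref{eq:test} is Sheu's condition $\int^\infty(\int_0^z\psi)^{-1/2}\dd z<\infty$. Suppose that $\psi(z)$ is of order $z(\log z)^\gamma$ at infinity, with $\gamma>0$, so that $\Upsilon=1$. Then $\mathcal T_H$ is compact if and only if $\gamma>1$, while $\mathcal T_H^{\LL}$ is compact if and only if $\gamma>2$.

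\medskip\noindent\textbf{Stable motions on stable trees.} Let $\xi$ be a symmetric stable process with index $\kappa\in(1,2)$, let $x=0$, and let $\psi(z)=z^\gamma$ with $\gamma\in(1,2]$. Then $\Phi(q)$ is proportional to $q^{1-1/\kappa}$. Uniqueness in \eqref{eq:u} and scaling give $u_\theta(y)=\theta\,u_1(\theta^{(\gamma-1)/\kappa}y)$. By \eqref{eq:key} with $q=\theta^{\gamma-1}$, the function $\tp(\theta)$ is proportional to $\theta\,\Phi(\theta^{\gamma-1})$. Although the motion has jumps, the local time is continuous on the tree, and $\mathcal T_H^{\LL}$ is a stable tree with index
\[
1+(\gamma-1)(1-1/\kappa).
\]

\medskip\noindent\textbf{The Brownian tree.} For $\psi(z)=z^2$, condition \eqref{eq:test} becomes $\int^\infty\dd q/(q\,\Phi(q))<\infty$. It fails when $\xi$ is the residual lifetime process of a gamma subordinator and $x=0$, since then $\Phi(q)=\log(1+q)$. In this case the local time is unbounded on the Brownian tree, and Theorem \ref{thm:main} identifies $H^A$ with a discontinuous height process.

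\end{document}
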